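\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Nuclearity of the $C^*$-algebras of one-relator monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Toeplitz and Cuntz-Krieger algebras of a one-relator monoid are nuclear, for every such monoid that is a category of paths. We show that only countably many units of the associated groupoid have nonamenable isotropy, and that away from these the groupoid is measurewise amenable. It follows that each of the two algebras is nuclear if and only if no isotropy group contains a free group of rank two. The proof examines how a directed hereditary set separates the Cayley complex. We apply the criterion to large families of relations, among them those of Baumslag and Solitar.
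\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $C^*$-algebras of a monoid $\Lambda$ with one defining relation $u=v$. We assume only that the words $u$ and $v$ are nonempty, begin with different letters, and end with different letters. Free monoids aside, these are exactly the one-relator monoids that are \textit{categories of paths} in the sense of \cite{spi}. The model is the Baumslag-Solitar relation. For that relation Spielberg (\cite{spibs}) listed the directed hereditary subsets of $\Lambda$, and used the list to prove that the groupoid of $\Lambda$ is amenable. This fact gives nuclearity, and so brings the simple Cuntz-Krieger algebras of \cite{spibs} within reach of classification. For other relations it can fail: the braid relation $aba=bab$ has Cuntz-Krieger algebra $C^*(B_3)$. The general problem was taken up by Li, Omland and Spielberg (\cite{los}). They obtained broad results on pure infiniteness and $K$-theory, but proved nuclearity only under restrictions on $u$ and $v$ that provide a graph model. Further nuclear examples, coming from HNN extensions and graphs of groups, were found in \cite{hnsy} and \cite{chenli}. These arguments rely on normal forms, or on a well-behaved homomorphism to an amenable group, and neither is known to be available for an arbitrary relation. (For submonoids of groups in general, nuclearity is not explained by embeddings into amenable groups either; see \cite{dorli}.)

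We treat all such relations at once. Our main result is that the groupoid of $\Lambda$ has only countably many units with nonamenable isotropy, and that every quasi-invariant measure vanishing on these units is amenable (Theorem \ref{t.main}). Thus isotropy is the only obstruction to amenability. This is far from true for groupoids in general, as a free measure-preserving action of a free group shows. It follows that the Toeplitz and Cuntz-Krieger algebras of $\Lambda$ are nuclear or not together. They fail to be nuclear exactly when two elements of $\Lambda^{-1}\Lambda$ freely generate a free group lying in $\Lambda\Lambda^{-1}$ (Theorem \ref{t.nuclear}). We check this condition for large classes of relations, but we do not give an algorithm that decides it from $u$ and $v$.

The paper is arranged as follows. In Section \ref{s.category} we show that $\Lambda$ is finitely aligned, and study intersections of directed hereditary subsets of the one-relator group. In Section \ref{s.directed}, rather than listing these subsets, we study the components of their complements in the Cayley graph. Each component carries a canonical map whose orbits merge, and all but two of the components of any complement belong to one fixed countable family. In Section \ref{s.amenability} we show that the components behave enough like intervals of the line to support a differentiation theorem, and we use this to prove amenability. Section \ref{s.nuclearity} contains the criterion for nuclearity and its applications.

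We now recall what we need from \cite{spi}, specialized to monoids. A monoid $\Lambda$ is a category of paths if it is cancellative, and $\alpha\beta=1$ implies $\alpha=\beta=1$. It is \textit{finitely aligned} if each set $\alpha\Lambda\cap\beta\Lambda$ is a finite union of principal right ideals. Write $\alpha\le\beta$ if $\beta\in\alpha\Lambda$. A subset of a partially ordered set is \textit{hereditary} if it contains everything below each of its elements. It is \textit{directed} if it is nonempty and contains an upper bound for any two of its elements. For countable finitely aligned $\Lambda$, the directed hereditary subsets form a compact subspace $\Lambda^*$ of $\{0,1\}^\Lambda$. The \textit{boundary} $\partial\Lambda$ is the closure of the set of maximal ones. For $C\in\Lambda^*$, let $\alpha C$ denote the hereditary set generated by $\{\alpha\gamma:\gamma\in C\}$. The groupoid $G$ of $\Lambda$ consists of the classes $[\alpha,\beta,C]$ of triples in $\Lambda\times\Lambda\times\Lambda^*$, where $(\alpha,\beta,\gamma C)$ is identified with $(\alpha\gamma,\beta\gamma,C)$. The element $[\alpha,\beta,C]$ has range $\alpha C$ and source $\beta C$. Then $G$ is a Hausdorff \'etale groupoid. The \textit{Toeplitz} algebra is $\CT C^*(\Lambda)=C^*(G)$, and the \textit{Cuntz-Krieger} algebra is $C^*(\Lambda)=C^*(G|_{\partial\Lambda})$.

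We use the following facts about amenability (\cite{adr}, Proposition 3.2.14, Theorem 3.3.7 and Corollary 6.2.14).

\begin{Theorem}
\label{t.adr}
For a second countable locally compact Hausdorff \'etale groupoid $H$, the following are equivalent.
\begin{enumerate}
\item $H$ is amenable.
\item $C^*(H)$ is nuclear.
\item $C^*_r(H)$ is nuclear.
\item \label{t.adr.d} For each quasi-invariant probability measure on the unit space, there is a net of Borel functions $m_i:H\to[0,1]$, each having sum one on almost every fibre of the range map $r$, such that the functions
\[
\gamma\longmapsto\sum_{r(\eta)=r(\gamma)}\bigl|m_i(\gamma^{-1}\eta)-m_i(\eta)\bigr|
\]
tend to zero in the weak* topology of $L^\infty(H)$.
\end{enumerate}
\end{Theorem}

We also use that amenability passes to closed subgroupoids, and in particular to isotropy groups.

\section{The category of paths of a one-relator group}
\label{s.category}

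Let $S$ be a countable set. Let $u=au'$ and $v=bv'$ be words in $S$, where $a\ne b$ are letters, and suppose that the last letters of $u$ and $v$ are different. Let $\Lambda$ and $\Gamma$ be the monoid and the group presented by $\langle S\mid u=v\rangle$. The following is due to Adian (\cite{adi}; see also \cite{rem}).

\begin{Proposition}
\label{p.adian}
The canonical map $\Lambda\to\Gamma$ is injective.
\end{Proposition}

Since the relation cannot be applied to the empty word, it follows that $\Lambda$ is a category of paths. We order $\Gamma$ by letting $g\le h$ if $h\in g\Lambda$, and put $[h]=\{g\in\Gamma:g\le h\}$. We let $\Omega$ denote the set of directed hereditary subsets of $\Gamma$. It is a Borel subset of $\{0,1\}^\Gamma$, and $\Gamma$ acts on it by left translation.

\begin{Remark}
No other relations need to be considered. If two different words begin (or end) with the same letter, then deleting it from the shorter one leaves a word to which the relation does not apply, and so cancellation fails. If one of the words is empty, and the monoid is a category of paths, then each letter of the other word is trivial, and the monoid is free.
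\end{Remark}

The Cayley graph of $\Gamma$ has an edge labelled $s$, with \textit{tail} $g$ and \textit{head} $gs$, for each $g\in\Gamma$ and $s\in S$. We identify a subset of $\Gamma$ with the subgraph it spans. A \textit{walk} may use edges in either direction; it is \textit{ascending} if it uses each from tail to head. Note that members of $\Omega$ are connected. The \textit{cell} at $g$ has two \textit{sides}, the ascending walks from $g$ labelled $u$ and $v$. Its \textit{bottom} is $g$, its \textit{top} is $gu$, and its boundary is the $u$-side minus the $v$-side. Since the Cayley complex is simply connected, every finite integral 1-cycle is the boundary of a finite chain of cells.

The next two lemmas are a form of Adian's analysis of divisibility (\cite{adi2}), and of Dehornoy's word reversing (\cite{deh}). We include proofs because we assume no chain condition on $\Lambda$. For words $\xi$ and $\eta$, let $\delta(\xi,\eta)\le\infty$ be the least number of applications of the relation that transform $\xi$ into $\eta$.

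\begin{Lemma}
\label{l.cancel}
Let $s,t\in S$, and suppose that $\delta(s\xi,t\eta)<\infty$.
\begin{enumerate}
\item \label{l.cancel.a} If $s=t$ then $\delta(\xi,\eta)=\delta(s\xi,s\eta)$.
\item \label{l.cancel.b} If $s\ne t$ then $\{s,t\}=\{a,b\}$. Taking $s=a$, there is a word $\zeta$ such that $\delta(\xi,u'\zeta)+\delta(v'\zeta,\eta)<\delta(a\xi,b\eta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An application of the relation changes the first letter of a word exactly when it is made at the front, and then it exchanges $a$ and $b$.

\eqref{l.cancel.a}: We use induction on $k=\delta(s\xi,s\eta)$. It suffices to show that a shortest derivation has no step at the front. Otherwise it has at least two. Say that the first two are $u\zeta\to v\zeta$ and $v\zeta'\to u\zeta'$, with $j<k$ steps between them. Applying the inductive hypothesis to the letters of $v$ gives $\delta(\zeta,\zeta')\le j$. Then $u\zeta$ can be transformed into $u\zeta'$ in $j$ steps instead of $j+2$, a contradiction.

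\eqref{l.cancel.b}: A shortest derivation contains a step $u\zeta\to v\zeta$. Apply \eqref{l.cancel.a} to the parts before and after this step.
\end{proof}

In particular, for distinct letters $s$ and $t$,
\begin{equation}
\label{e.local}
gs\le m\ \text{ and }\ gt\le m\quad\text{imply that}\quad\{s,t\}=\{a,b\}\ \text{ and }\ gu\le m. \tag{$*$}
\end{equation}
We call a hereditary set \textit{saturated} if it contains $gu$ whenever it contains $ga$ and $gb$. By \eqref{e.local}, every member of $\Omega$ is saturated.

\begin{Lemma}
\label{l.saturated}
Let $A$ be a nonempty connected saturated subset of a member of $\Omega$. Then $A\in\Omega$.
\end{Lemma}

\begin{proof}
Let $g,h\in A$. Choose a walk in $A$ from $g$ to $h$, and an upper bound $m\in\Gamma$ for its vertices. We consider all walks from $g$ to $h$ in $A\cap[m]$, with each step decorated by a word that leads from the head of its edge to $m$. Prefixing the label of the edge gives a word leading from the tail to $m$. Thus each interior vertex of the walk receives two words, which are at finite distance by Proposition \ref{p.adian}. The \textit{cost} of the decorated walk is the sum of these distances. Choose one of least cost, and subject to this, of least length.

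Suppose that an interior vertex $p$ is the tail of both adjacent edges. Let these have labels $s$, $t$ and decorations $\xi$, $\eta$. If $s=t$ we delete both steps. By Lemma \ref{l.cancel}\eqref{l.cancel.a} and the triangle inequality the cost does not increase, while the length decreases. If $s\ne t$, say $s=a$ and $t=b$, let $\zeta$ be as in Lemma \ref{l.cancel}\eqref{l.cancel.b}. The cell at $p$ lies in $A\cap[m]$. We replace the two steps by the rest of its boundary, decorated by terminal segments of $u'\zeta$ and $v'\zeta$. This removes $\delta(a\xi,b\eta)$ from the cost and adds at most $\delta(\xi,u'\zeta)+\delta(v'\zeta,\eta)$, so the cost decreases. Hence there is no such $p$. The walk therefore ascends and then descends, and its highest vertex is an upper bound in $A$ for $g$ and $h$.
\end{proof}

\begin{Corollary}
\label{c.hull}
Let $A$ be a nonempty connected subset of a member of $\Omega$. Then there is a smallest member $\langle A\rangle$ of $\Omega$ containing $A$. Two elements of $\Lambda$ having a common extension have a least one, and so $\Lambda$ is finitely aligned.
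\end{Corollary}

\begin{proof}
The intersection of the members of $\Omega$ containing $A$ is saturated, and so is its component containing $A$. By Lemma \ref{l.saturated} this component serves as $\langle A\rangle$. If $\alpha,\beta\in\Lambda$ have a common extension, take $A=[\alpha]\cup[\beta]$. An upper bound for $\alpha$ and $\beta$ in $\langle A\rangle$ lies below every other upper bound.
\end{proof}

\begin{Lemma}
\label{l.connected}
\begin{enumerate}
\item \label{l.connected.a} If the boundary of a finite chain of cells lies in a hereditary set, then so do all of its cells. In particular, a nonzero chain has nonzero boundary.
\item \label{l.connected.b} The intersection of two connected hereditary sets is connected or empty.
\end{enumerate}
Both statements also hold with upward closed sets in place of hereditary sets.
\end{Lemma}

\begin{proof}
\eqref{l.connected.a}: Let $q$ be maximal among the tops of the cells of the chain, and let $e$ be the last edge on the $u$-side of the cell with top $q$. Any cell containing $e$ has top at least $q$, so $e$ lies on no other cell of the chain. It occurs only once on this cell, because $u$ and $v$ have different last letters. Therefore $e$ occurs in the boundary, and $q$ belongs to the hereditary set. Every cell of the chain lies below some such $q$.

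\eqref{l.connected.b}: Let $A$ and $B$ be the two sets, and let $g,h\in A\cap B$. Choose walks $\pi_A$ in $A$ and $\pi_B$ in $B$ from $g$ to $h$, and write $\pi_A-\pi_B=\partial c$. By \eqref{l.connected.a} the top of each cell of $c$ is in $A\cup B$. Thus $c=c_A+c_B$, with $c_A$ in $A$ and $c_B$ in $B$. Then $\pi_A-\partial c_A=\pi_B+\partial c_B$ is a 1-chain in $A\cap B$ with boundary $h-g$.

For upward closed sets, use bottoms and first letters.
\end{proof}

\begin{Proposition}
\label{p.three}
Of any three members of $\Omega$, one contains the intersection of the other two.
\end{Proposition}

\begin{proof}
Suppose that this fails for $z_1$, $z_2$, $z_3$. Then any two of them intersect, and $A=z_1\cap(z_2\cup z_3)$ is connected by Lemma \ref{l.connected}. It contains points of $z_2\setminus z_3$ and of $z_3\setminus z_2$, and hence is not directed. By Lemma \ref{l.saturated} there is $p$ with $pa,pb\in A$ and $pu\notin A$. Since each $z_i$ is saturated, one of $pa$, $pb$ lies in $z_2\setminus z_3$, and the other in $z_3\setminus z_2$. Thus $p\in z_1\cap z_2\cap z_3$, and by \eqref{e.local} there is no $s\in S$ with $ps\in z_2\cap z_3$. But $z_2\cap z_3$ is directed, by Lemmas \ref{l.connected} and \ref{l.saturated}. Therefore $z_2\cap z_3=[p]\subseteq z_1$, a contradiction.
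\end{proof}

\begin{Remark}
\label{r.groupoid}
The map $C\mapsto C\Lambda^{-1}$ is a Borel isomorphism of $\Lambda^*$ onto $\{x\in\Omega:1\in x\}$, with inverse $x\mapsto x\cap\Lambda$. We identify these spaces. Then $[\alpha,\beta,x]\mapsto(\alpha x,\alpha\beta^{-1})$ identifies $G$, as a Borel groupoid, with
\[
\{(x,g)\in\Omega\times\Gamma:1,g\in x\},
\]
where $(x,g)$ has range $x$ and source $g^{-1}x$. Indeed, the inverse takes $(x,g)$ to $[\alpha,g^{-1}\alpha,\alpha^{-1}x]$, where $\alpha\in x$ is an upper bound for $1$ and $g$; this is independent of $\alpha$ because $x$ is directed. Thus the fibre $r^{-1}(x)$ is the set $x$ itself, and the isotropy group at $x$ is the stabilizer $\Gamma_x$.
\end{Remark}

\section{Directed hereditary subsets of $\Gamma$}
\label{s.directed}

\begin{Definition}
A \textit{region} of $x\in\Omega$ is a connected component of $\Gamma\setminus x$. An \textit{entrance} of a region $U$ is an edge with head in $U$ and tail outside $U$.
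\end{Definition}

Regions are upward closed. If $U$ is a region of $x$, then every edge with just one end in $U$ is an entrance, and has its tail in $x$. The same set may be a region of many members of $\Omega$.

\begin{Lemma}
\label{l.regions}
Let $x,y\in\Omega$.
\begin{enumerate}
\item \label{l.regions.a} $y$ meets at most one region of $x$.
\item \label{l.regions.b} Any two regions that meet $y$ intersect each other.
\end{enumerate}
\end{Lemma}

\begin{proof}
Two points of $y$ are joined by ascending walks to an upper bound in $y$. If the points are outside $x$, then so are the walks. If a point lies in a region, then so does the upper bound.
\end{proof}

Let $U$ be a region. We define a map $\phi_U$ on its entrances. If the entrance $e$ is labelled $a$ or $b$, then it is the first edge on one side of a cell. The other side of this cell contains exactly one entrance, which we take as $\phi_U(e)$. If $e$ has any other label, we put $\phi_U(e)=e$. This is essentially one step of Adian's divisibility algorithm (\cite{adi2}).

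\begin{Lemma}
\label{l.merge}
For any two entrances $e$, $e'$ of $U$ there are $i,j\ge0$ with $\phi_U^i(e)=\phi_U^j(e')$.
\end{Lemma}

\begin{proof}
Let $U$ be a region of $x$. Let $E$ be the set of entrances whose orbits meet that of $e$. A cell contains an entrance only if its top is in $U$ and its bottom is in $x$, and then it has one entrance on each side. Since $x$ is saturated, one of its two first edges has head outside $x$, and hence in $U$. So the two entrances have the form $f$ and $\phi_U(f)$, and both or neither belong to $E$. Thus the characteristic function of $E$ vanishes on the boundary of every cell, and therefore on every cycle. Now apply it to a cycle that follows $e$, continues inside $U$, returns along $e'$, and closes up inside $x$. We find that $e'\in E$.
\end{proof}

Let $x_U$ be the hereditary set generated by the tails of the entrances of $U$. Fix an enumeration of the edges of the Cayley graph, and let $e_U$ be the first entrance of $U$. Let $m_n^U$ be the average of the point masses at the tails of $\phi_U^i(e_U)$, $0\le i<n$. Norms of measures will always be total variation norms.

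\begin{Corollary}
\label{c.means}
Let $U$ be a region of $x$.
\begin{enumerate}
\item \label{c.means.a} $x_U\in\Omega$, $x_U\subseteq x$, and $U$ is a region of every $z\in\Omega$ with $x_U\subseteq z\subseteq x$.
\item \label{c.means.b} $m_n^U$ is supported in $x$, and $\|g\,m_n^U-m_n^{gU}\|\to0$ for each $g\in\Gamma$.
\item \label{c.means.c} The stabilizer of $U$ in $\Gamma$ is amenable.
\end{enumerate}
\end{Corollary}

\begin{proof}
The tail of $\phi_U(e)$ is greater than or equal to the tail of $e$, so $x_U$ is directed by Lemma \ref{l.merge}. The set $U$ is connected and disjoint from $z$, and all of its outside neighbors lie in $z$. This proves \eqref{c.means.a}. For \eqref{c.means.b}, note that $g$ carries $\phi_U$ to $\phi_{gU}$, and that the orbits of $ge_U$ and $e_{gU}$ merge. Finally, a subgroup of $\Gamma$ that admits almost invariant probability measures on $\Gamma$ is amenable, so \eqref{c.means.b} implies \eqref{c.means.c}.
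\end{proof}

The next result is analogous to the fact that a dendrite has only countably many branch points.

\begin{Proposition}
\label{p.countable}
There is a countable $\Gamma$-invariant family $\CU$ of regions such that every member of $\Omega$ has at most two regions outside $\CU$.
\end{Proposition}

\begin{proof}
Consider the triples $(g_1,g_2,g_3)\in\Gamma^3$ that lie in three different regions of some member of $\Omega$. For each such triple choose one such member, and put these three regions in $\CU$, together with their translates.

Let $V_1$, $V_2$, $V_3$ be different regions of $y\in\Omega$, and choose $g_i\in V_i$. Let $x$ be the member of $\Omega$ chosen for this triple, and let $U_i$ be its region containing $g_i$. By Lemma \ref{l.regions}\eqref{l.regions.a}, $y$ meets at most one of the $U_i$, and $x$ meets at most one of the $V_i$. So for some $i$ we have $U_i\cap y=\emptyset=V_i\cap x$. Then $U_i$ is a connected subset of $\Gamma\setminus y$ containing $g_i$, and hence $U_i\subseteq V_i$. Similarly $V_i\subseteq U_i$. Thus $V_i\in\CU$.
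\end{proof}

Regions also have the covering property of intervals of the line.

\begin{Proposition}
\label{p.covering}
If three regions meet the same member of $\Omega$, then one of them is contained in the union of the other two.
\end{Proposition}

\begin{proof}
Let $N_i$ be a region of $z_i$, for $i=1,2,3$. By Lemma \ref{l.regions}\eqref{l.regions.b} any two of the $N_i$ intersect. If $N_i\cap z_j=\emptyset$ for some $i\ne j$, it follows that $N_i\subseteq N_j$. So by Lemma \ref{l.regions}\eqref{l.regions.a} we may assume that $z_j\setminus z_i\subseteq N_i$ for all $i\ne j$. By Proposition \ref{p.three} we may also assume that $z_2\cap z_3\subseteq z_1$.

Let $g\notin N_2\cup N_3$ be adjacent to a point of $N_2$. Then $g\in z_2$, and since $z_2\setminus z_3\subseteq N_3$ we have $g\in z_2\cap z_3\subseteq z_1$. The same holds if $g$ is adjacent to a point of $N_3$. Now $N_1$ is connected, meets $N_2$, and is disjoint from $z_1$. Therefore $N_1\subseteq N_2\cup N_3$.
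\end{proof}

\begin{Definition}
\label{d.partition}
Let $\CD$ consist of the sets
\[
\bigl\langle\,[g]\cup x_{U_1}\cup\cdots\cup x_{U_k}\bigr\rangle,\qquad g\in\Gamma,\quad U_1,\ldots,U_k\in\CU,
\]
whenever the union satisfies the hypotheses of Corollary \ref{c.hull}, together with $\Gamma$ itself if $\Gamma\in\Omega$. Let $\CN$ be the family of all regions of members of $\CD$. Let $X$ be the set of $x\in\Omega\setminus\CD$ having a region outside $\CU$, and let $Y=\Omega\setminus(\CD\cup X)$.
\end{Definition}

The families $\CD$ and $\CN$ are countable and invariant. We have $x_U\in\CD$ for $U\in\CU$, and so $\CU\subseteq\CN$. That two given points lie in the same region of $x$ is a Borel condition on $x$. Thus we have a partition into invariant Borel sets:
\[
\Omega=\CD\sqcup X\sqcup Y.
\]

\begin{Lemma}
\label{l.y}
Let $x\in Y$.
\begin{enumerate}
\item \label{l.y.a} $x$ is maximal in $\Omega$.
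\item \label{l.y.b} If $U_1,\ldots,U_k$ are regions of $x$, then some $z\in\CD$ has $U_1,\ldots,U_k$ among its regions, and has a further region that meets $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\eqref{l.y.a}: Suppose that $x\subsetneq y\in\Omega$, and let $U$ be the region of $x$ containing $y\setminus x$. From each point of $x$ there is an ascending walk to $y\setminus x$, and this walk contains an entrance of $U$. Hence $x=x_U\in\CD$, a contradiction.

\eqref{l.y.b}: Choose $g\in x$ lying above a point of each $x_{U_i}$, and let $z=\langle[g]\cup\bigcup_ix_{U_i}\rangle$. Then $z\subseteq x$, and the $U_i$ are regions of $z$ by Corollary \ref{c.means}\eqref{c.means.a}. Since $z\in\CD$ we have $z\ne x$, so some region of $z$ meets $x$.
\end{proof}

\section{Amenability}
\label{s.amenability}

\begin{Definition}
\label{d.amenable}
A $\Gamma$-quasi-invariant probability measure $\mu$ on $\Omega$ is \textit{amenable} if for every finite $F\subseteq\Gamma$ and $\eps>0$ there is a Borel map $x\mapsto m^x$, where $m^x$ is a probability measure on the countable set $x$, such that
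\[
\int\|g\,m^x-m^{gx}\|\,d\mu(x)<\eps,\qquad g\in F.
\]
\end{Definition}

This property may be checked separately on the pieces of a countable partition of $\Omega$ into invariant Borel sets. Corollary \ref{c.means} reduces it to choosing a region of $x$ in an approximately equivariant way. On $X$ there are one or two distinguished regions. On $Y$ there is no evident choice, and we will use the measure to make one.

Until Theorem \ref{t.main}, let $\mu$ be a nonatomic quasi-invariant probability measure on $Y$. For $N\in\CN$ put
\[
\widehat N=\{y\in Y:y\cap N\ne\emptyset\}.
\]
We delete from $Y$ all of the sets $\widehat N$ that are null; their union is invariant and null. Now every nonempty $\widehat N$ has positive measure. We refer to the sets $\widehat N$ containing $x$ as the \textit{neighborhoods} of $x$, and by a small neighborhood we mean one of small measure. By Proposition \ref{p.covering}, of any three neighborhoods of $x$, one lies in the union of the other two.

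If $x\ne y$ in $Y$, then $y\not\subseteq x$ by Lemma \ref{l.y}\eqref{l.y.a}, and so $y$ meets exactly one region $U(x,y)$ of $x$. Thus the sets $\widehat U$, as $U$ runs over the regions of $x$, partition $Y\setminus\{x\}$.

\begin{Lemma}
\label{l.small}
Let $x\in Y$.
\begin{enumerate}
\item \label{l.small.a} $x$ has arbitrarily small neighborhoods.
\item \label{l.small.b} If $V$ is a region of $x$, then all sufficiently small neighborhoods of $x$ are disjoint from $\widehat V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\eqref{l.small.a}: Let $\eps>0$. Since $\mu(\{x\})=0$, there are regions $U_1,\ldots,U_k$ of $x$ with $\mu(\bigcup_i\widehat U_i)>1-\eps$. Let $W$ be the further region given by Lemma \ref{l.y}\eqref{l.y.b}. By Lemma \ref{l.regions}\eqref{l.regions.a}, $\widehat W$ is disjoint from each $\widehat U_i$. So $x\in\widehat W$ and $\mu(\widehat W)<\eps$.

\eqref{l.small.b}: We may assume that $\widehat V\ne\emptyset$. By Lemma \ref{l.y}\eqref{l.y.b}, some member of $\CD$ has two different regions $V$ and $W$, with $x\in\widehat W$. Let $\widehat N$ be a neighborhood of $x$ that meets $\widehat V$, where $N$ is a region of $z$. By Lemma \ref{l.regions}, $N$ meets both $V$ and $W$, while $z$ is disjoint from one of them. That one is connected, and hence is contained in $N$. Therefore $\mu(\widehat N)\ge\min\{\mu(\widehat V),\mu(\widehat W)\}>0$.
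\end{proof}

We can now follow the classical proof of Lebesgue's differentiation theorem.

\begin{Lemma}
\label{l.lebesgue}
Let $f\in L^1(Y,\mu)$. For almost every $x$,
\[
\frac1{\mu(\widehat N)}\int_{\widehat N}|f-f(x)|\,d\mu\longrightarrow0\qquad\text{as }\mu(\widehat N)\to0\text{ with }x\in\widehat N.
\]
\end{Lemma}

\begin{proof}
Let $U$ be a region of some $y\in Y$. We claim that for each $x$, the characteristic function of $\widehat U$ is constant on all sufficiently small neighborhoods $\widehat N$ of $x$. If $x\notin\widehat U$, then $U$ lies in a region of $x$, and Lemma \ref{l.small}\eqref{l.small.b} applies. If $x\in\widehat U$, then $x\ne y$. Applying Lemma \ref{l.small}\eqref{l.small.b} to $U(x,y)$ shows that $N\cap y=\emptyset$ when $\widehat N$ is small. Since $N$ is connected and meets $U$, we then have $N\subseteq U$. This proves the claim.

These sets $\widehat U$ form a countable family that separates the points of the standard Borel space $Y$, and so they generate its $\sigma$-algebra. Thus the conclusion holds, at every point, for $f$ in a dense subspace of $L^1$.

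For $h\in L^1$, let $Mh(x)$ be the supremum of the averages of $|h|$ over the neighborhoods of $x$. The set $\{Mh>\eps\}$ is a countable union of sets $\widehat N$ on which this average exceeds $\eps$. Any finite family of these sets has a minimal subfamily with the same union, and by Proposition \ref{p.covering} no point lies in three members of this subfamily. Hence
\[
\mu\{Mh>\eps\}\le2\|h\|_1/\eps.
\]
Now write $f=f_0+h$, with $f_0$ in the dense subspace. The upper limit of the averages in the statement is at most $Mh(x)+|h(x)|$. This exceeds $2\eps$ only on a set of measure at most $3\|h\|_1/\eps$, and $\|h\|_1$ may be taken arbitrarily small.
\end{proof}

For $x\in Y$ and $t\in\IR$, let $B_t(x)$ be the union of the neighborhoods of $x$ having measure at most $2^{-t}$. It has positive measure by Lemma \ref{l.small}\eqref{l.small.a}. For a set $B$ of positive measure, write $\mu_B$ for the normalized restriction of $\mu$ to $B$. We average over scales, much as one averages along geodesic rays for the boundary of a hyperbolic group:
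\[
\nu_T^x=\frac1T\int_0^T\mu_{B_t(x)}\,dt.
\]
Since $\CN$ is countable, $\nu_T^x$ depends on $x$ in a Borel manner.

\begin{Proposition}
\label{p.scales}
For each $g\in\Gamma$, and almost every $x$, we have $\|g\,\nu_T^x-\nu_T^{gx}\|\to0$ as $T\to\infty$.
\end{Proposition}

\begin{proof}
Choose $f:Y\to(0,\infty)$ with $\mu(gE)=\int_Ef\,d\mu$ for all Borel sets $E$. The corresponding function for $g^{-1}$ is $y\mapsto1/f(g^{-1}y)$. Fix $x$ such that Lemma \ref{l.lebesgue} holds for the first function at $x$, and for the second at $gx$. Write $f(x)=2^\kappa$ and $B_t=B_t(x)$, and put $E_t=g^{-1}B_{t-\kappa}(gx)$. Let $0<\eps<1$.

The element $g$ carries the neighborhoods of $x$ onto those of $gx$. It multiplies the measure of a sufficiently small neighborhood of $x$ by at most $2^{\kappa+\eps}$. Likewise $g^{-1}$ multiplies the measure of a sufficiently small neighborhood of $gx$ by at most $2^{-\kappa+\eps}$. Therefore
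\[
B_{t+\eps}\subseteq E_t\subseteq B_{t-\eps}\qquad\text{for all large }t.
\]
A finite union of neighborhoods of $x$ is the union of two of them. So the average of $|f-f(x)|$ over $B_t$ is at most twice the supremum of its averages over the neighborhoods making up $B_t$. It thus tends to zero as $t\to\infty$.

Put $\lambda(t)=-\log_2\mu(B_t)$, a nonnegative nondecreasing function, and
\[
\Delta(t)=\min\{1,\ \lambda(t+\eps)-\lambda(t-\eps)\}.
\]
We claim that as $t\to\infty$,
\begin{equation}
\label{e.estimate}
\bigl\|g^{-1}\mu_{B_{t-\kappa}(gx)}-\mu_{B_t}\bigr\|\le4\Delta(t)+o(1). \tag{$**$}
\end{equation}
This is trivial if $\Delta(t)=1$. Otherwise each of $E_t$ and $B_t$ fills a proportion at least $2^{-\Delta(t)}\ge\max\{\tfrac12,1-\Delta(t)\}$ of $B_{t-\eps}$. Hence $\mu_{E_t}$ and $\mu_{B_t}$ are both within $2\Delta(t)$ of $\mu_{B_{t-\eps}}$. Moreover the average of $|f-f(x)|$ over $E_t$ is $o(1)$. Since $g^{-1}\mu_{B_{t-\kappa}(gx)}$ is the normalized restriction of $f\mu$ to $E_t$, it is within $o(1)$ of $\mu_{E_t}$. This proves \eqref{e.estimate}.

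It remains to estimate the average of $\Delta$. Every neighborhood contained in $B_t$ has measure at most $2^{-\lambda(t)}$. So if $\lambda(t)>t$, then $\lambda$ is constant on $[t,\lambda(t)]$. Given $T$, let $\lambda'=\min\{\lambda,T+1\}$ and $t_0=\inf\{t:\lambda(t)>T+1\}$. Then $\lambda=\lambda'$ to the left of $t_0$, and $\lambda$ is constant on $(t_0,T+1]$. Thus $\Delta(t)\le\lambda'(t+\eps)-\lambda'(t-\eps)$ for all $t\in[0,T]$ with $|t-t_0|>\eps$. It follows that
\[
\int_0^T\Delta(t)\,dt\le2\eps+\int_{T-\eps}^{T+\eps}\lambda'(t)\,dt\le2\eps(T+2).
\]
Shifting the interval of integration by $\kappa$ changes $\nu_T^{gx}$ by at most $2|\kappa|/T$. So \eqref{e.estimate} gives $\limsup_T\|g^{-1}\nu_T^{gx}-\nu_T^x\|\le8\eps$. Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\begin{Theorem}
\label{t.main}
The set $Z=\{x\in\Omega:\Gamma_x\text{ is not amenable}\}$ is countable. A quasi-invariant probability measure $\mu$ on $\Omega$ is amenable if and only if $\mu(Z)=0$.
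\end{Theorem}

\begin{proof}
We first show that every nonatomic $\mu$ is amenable. Since $\CD$ is countable, we may assume that $\mu$ is concentrated on $X$ or on $Y$.

By Proposition \ref{p.countable}, a point $x\in X$ has one or two regions outside $\CU$. Let $m_n^x$ be the average of the measures $m_n^U$ over these regions $U$. This is a Borel function of $x$, and $\|g\,m_n^x-m_n^{gx}\|\to0$ at every point, by Corollary \ref{c.means}\eqref{c.means.b}. Dominated convergence finishes this case.

Suppose that $\mu$ is concentrated on $Y$. For a region $U$ of $x$ put $p_T^x(U)=\nu_T^x(\widehat U)$. Since $\nu_T^x(\{x\})=0$, this is a probability distribution on the regions of $x$. Let
\[
m_{T,n}^x=\sum_Up_T^x(U)\,m_n^U,
\]
a probability measure on $x$. Since $g\widehat U=\widehat{gU}$, we have
\[
\|g\,m_{T,n}^x-m_{T,n}^{gx}\|\le\|g\,\nu_T^x-\nu_T^{gx}\|+\sum_Up_T^x(U)\,\|g\,m_n^U-m_n^{gU}\|.
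\]
By Proposition \ref{p.scales} and dominated convergence, the integral of the first term is small for large $T$. For fixed $T$ the integral of the second term tends to zero as $n\to\infty$, by Corollary \ref{c.means}\eqref{c.means.b}. Thus $\mu$ is amenable.

Next, $Z$ is the union of the fixed sets of the finitely generated nonamenable subgroups of $\Gamma$, and so is Borel. Let $\mu$ be amenable. Then there is a sequence of maps as in Definition \ref{d.amenable} with $\|g\,m_n^x-m_n^{gx}\|\to0$ for all $g$ and almost all $x$. For such $x$ the measures $m_n^x$ are almost invariant under $\Gamma_x$. Therefore $\mu(Z)=0$. If $Z$ were uncountable it would carry a nonatomic probability measure. A weighted sum of the translates of this measure would be nonatomic, quasi-invariant, and concentrated on $Z$, contrary to what we have shown. So $Z$ is countable.

Finally suppose that $\mu(Z)=0$. By the first part of the proof, we need only treat the case where $\mu$ is concentrated on a single orbit $\Gamma x$, with $\Gamma_x$ amenable. Choose $h\in x$, a left F{\o}lner sequence $(\Phi_n)$ in $\Gamma_x$, and representatives $q$ for the cosets in $\Gamma/\Gamma_x$. We then take $m_n^{qx}$ to be the uniform measure on $q\Phi_nh$.
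\end{proof}

\section{Nuclearity}
\label{s.nuclearity}

We will use the theorem of Karrass and Solitar (\cite{karsol}) that a subgroup of a one-relator group is solvable or contains a free group of rank two.

\begin{Theorem}
\label{t.nuclear}
Let $\Lambda$ be the monoid defined by one relation $u=v$, where $u$ and $v$ are nonempty words with different first letters and different last letters. The following are equivalent.
\begin{enumerate}
\item \label{t.nuclear.a} The groupoid $G$ is amenable.
\item \label{t.nuclear.b} $\CT C^*(\Lambda)$ is nuclear.
\item \label{t.nuclear.c} $C^*(\Lambda)$ is nuclear.
\item \label{t.nuclear.d} No isotropy group of $G$ contains a free group of rank two.
\item \label{t.nuclear.e} No two elements of $\Lambda^{-1}\Lambda$ freely generate a free group contained in $\Lambda\Lambda^{-1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{t.adr}, \eqref{t.nuclear.a} is equivalent to \eqref{t.nuclear.b}, and implies \eqref{t.nuclear.c}.

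\eqref{t.nuclear.c}$\Rightarrow$\eqref{t.nuclear.d}: By Theorem \ref{t.adr}, points of $\partial\Lambda$ have amenable isotropy. So it suffices to show that if $x\in\Lambda^*$ has nonamenable stabilizer, then $x\in\partial\Lambda$. Choose a maximal $y\in\Omega$ containing $x$. We may assume that $y\ne x$. Let $U$ be the region of $x$ containing $y\setminus x$. By Corollary \ref{c.means}\eqref{c.means.c} the orbit of $U$ under $\Gamma_x$ is infinite. Choose $k_n\in\Gamma_x$ so that the regions $k_nU$ of $x$ are distinct, and hence disjoint. Since $x\subseteq k_ny\subseteq x\cup k_nU$, the maximal sets $k_ny$ converge to $x$ in $\Lambda^*$.

\eqref{t.nuclear.d}$\Rightarrow$\eqref{t.nuclear.a}: Every orbit in $\Omega$ meets $\Lambda^*$, so $Z$ is empty by \cite{karsol}. Let $\mu_0$ be a quasi-invariant probability measure for $G$, and let $\mu$ be a convex combination of all of its $\Gamma$-translates, with positive weights. By Theorem \ref{t.main}, $\mu$ is amenable. Hence there are Borel maps $m_n$ as in Definition \ref{d.amenable} with $\|g\,m_n^x-m_n^{gx}\|\to0$ for all $g$ and $\mu_0$-almost all $x$. Using Remark \ref{r.groupoid}, define $m_n(x,h)=m_n^x(h)$. At $\gamma=(x,g)$ the sum in Theorem \ref{t.adr}\eqref{t.adr.d} equals $\|m_n^{g^{-1}x}-g^{-1}m_n^x\|$. This is bounded and tends to zero almost everywhere, so $G$ is amenable.

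\eqref{t.nuclear.e}$\Rightarrow$\eqref{t.nuclear.d}: Suppose that $k_1,k_2\in\Gamma_x$ freely generate $K$, where $1\in x$. Choose $g\in x$ above $1$, $k_1$ and $k_2$. Then $k_i$ lies below both $g$ and $k_ig$, so that $g^{-1}k_ig\in\Lambda^{-1}\Lambda$. For $k\in K$, the points $g$ and $kg$ of $x$ have an upper bound, so that $g^{-1}kg\in\Lambda\Lambda^{-1}$. Thus \eqref{t.nuclear.e} fails.

\eqref{t.nuclear.d}$\Rightarrow$\eqref{t.nuclear.e}: We first note that pairwise intersecting connected upward closed sets $B_1,\ldots,B_n$ have a common point. For $n=3$, Lemma \ref{l.connected} shows that $(B_1\cap B_2)\cup(B_1\cap B_3)$ is connected. Its two parts are nonempty and upward closed, and so they must intersect. For larger $n$, apply induction to the sets $B_1\cap B_j$.

Now suppose that $k_1,k_2\in\Lambda^{-1}\Lambda$ freely generate $K\subseteq\Lambda\Lambda^{-1}$. The sets $k\Lambda$, $k\in K$, intersect pairwise, so every finite subset of $K$ has an upper bound. Let $A_n$ be the union of the sets $[k]$, over the elements $k$ of length at most $n$ in $k_1$, $k_2$. It is connected, because $[1]$ meets $[k_1]$ and $[k_2]$. By Corollary \ref{c.hull} we may form $x=\bigcup_n\langle A_n\rangle$. This is the smallest member of $\Omega$ containing $K$. Therefore $x\in\Lambda^*$ and $K\subseteq\Gamma_x$.
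\end{proof}

\begin{Remark}
The conditions of the theorem are also equivalent to amenability in the sense of Nica (\cite{nica}), that is, to faithfulness of the representation of $\CT C^*(\Lambda)$ on $\ell^2(\Lambda)$. This is the regular representation of $G$ at a unit with dense orbit, so it is faithful when $G$ is amenable. Conversely, one-relator groups are exact (\cite{gue}), and for submonoids of exact groups faithfulness implies nuclearity (\cite{bfs}). When the conditions hold, both algebras satisfy the universal coefficient theorem (\cite{tu}). Thus whenever $C^*_r(G|_{\partial\Lambda})$ is simple and purely infinite, as in the cases treated in \cite{los}, they characterize when it is a classifiable Kirchberg algebra.
\end{Remark}

We finish by verifying the criterion for two classes of relations. A \textit{height function} is a homomorphism $\theta:\Gamma\to\IZ$ with $\theta(s)\ge0$ for all $s\in S$, and $\theta(u)>0$. One exists unless one of the words $u$, $v$ contains every letter of the relation strictly more often than the other does. A word is \textit{unbordered} if no nonempty proper initial segment of it is also a terminal segment.

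\begin{Theorem}
\label{t.unbordered}
Suppose that there is a height function, and that $u$ or $v$ is unbordered. Then $\CT C^*(\Lambda)$ and $C^*(\Lambda)$ are nuclear.
\end{Theorem}

\begin{proof}
We show that $\Gamma_x$ is amenable for each $x\in\Omega$. First suppose that $\theta$ is bounded above on $x$. The subset of $x$ where $\theta$ is largest is invariant under $\Gamma_x$. By \eqref{e.local}, and since $\theta(u)>0$, each of its points is the tail of at most one edge of $x$. Moving along this edge, when there is one, defines a map that commutes with $\Gamma_x$. Its orbits merge because $x$ is directed. So $\Gamma_x$ is amenable, as in Corollary \ref{c.means}.

Now let $\theta$ be unbounded above on $x$, and say that $u$ is unbordered. Distinct occurrences of $u$ in a word are disjoint, so the replacements $u\to v$ at two such occurrences commute. Hence any two words that are equal in $\Lambda$ can be brought to the same word using only replacements $u\to v$.

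It suffices to show that $\Gamma_x\cap\ker\theta$ is abelian. Suppose that $k_1$, $k_2$ in this group have commutator $k\ne1$. Let $F=\{1,k_1,k_2,k^2\}$, and fix $g\in x$. Choose an edge $e$ of $x$ along which $\theta$ increases, and whose tail lies above $l^{-1}g$ for all $l\in F$. Choose $t\notin\IZ$ between the heights of its ends. Let $T$ be the directed graph whose vertices are the edges of the Cayley graph that cross height $t$. Each cell crossing height $t$ contains one of these on each side, and gives an arrow of $T$ from the $u$-side to the $v$-side. The group $\ker\theta$ acts on $T$, freely on the vertices.

We claim that $T$ is a forest. A circuit would give a nonzero chain of cells, all crossing height $t$, whose boundary is the sum of a cycle in $\{\theta<t\}$ and a cycle in $\{\theta>t\}$. By Lemma \ref{l.connected}\eqref{l.connected.a} these cycles bound chains in $\{\theta<t\}$ and $\{\theta>t\}$ respectively, and the original chain is their sum. This is impossible.

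For $l\in F$, the edges $e$ and $le$ lie on ascending walks from $g$ to a common point of $x$. Bringing the labels of these walks to the same word yields directed walks in $T$ from $e$ and $le$ to a common vertex. So $k_1$ and $k_2$ preserve the component of $e$, and the segment from $e$ to $k^2e$ consists of forward arrows followed by backward arrows.

The number of forward arrows minus the number of backward arrows between $e$ and $le$ defines a homomorphism on $\langle k_1,k_2\rangle$, which vanishes at $k$. Now $k$ fixes no vertex and reverses no arrow, so it translates along an axis. Each period of the axis must therefore contain arrows of both kinds. The segment from $e$ to $k^2e$ contains two consecutive periods, and so has a backward arrow before a forward one. This is a contradiction.
\end{proof}

\begin{Corollary}
\label{c.hyperbolic}
Suppose that $S$ is finite, that $\Gamma$ is hyperbolic, and that there is a height function that is positive on $S$. Then $\CT C^*(\Lambda)$ and $C^*(\Lambda)$ are nuclear. In particular this holds if $u$ and $v$ have the same length, and $uv^{-1}$ satisfies the small cancellation condition $C'(1/6)$.
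\end{Corollary}

\begin{proof}
The height function shows that ascending walks are quasigeodesics. If $x\in\Omega$ has a greatest element, then $\Gamma_x$ is trivial. Otherwise each increasing cofinal sequence in $x$ lies on an infinite ascending walk, and so converges to a point of the Gromov boundary. Any two such sequences have interlacing subsequences, so this point depends only on $x$. It is therefore fixed by $\Gamma_x$, and hence $\Gamma_x$ is virtually cyclic. Now apply Theorem \ref{t.nuclear}.
\end{proof}

\begin{Remark}
Theorem \ref{t.unbordered} places no condition on how the second word overlaps itself or the first. It covers the relations $ab^c=b^da$ and $a=b^dab^c$, and so contains the amenability theorem of \cite{spibs}. Neither of its hypotheses can be omitted. The relation $aba=bab$ has a height function, and the relation $a=ba^2b$ has an unbordered side. In both cases $\Gamma=B_3=\Lambda\Lambda^{-1}=\Lambda^{-1}\Lambda$ (for the second see \cite{dubdub}), and so the algebras are not nuclear. Nuclearity can also fail when $\Lambda\Lambda^{-1}\ne\Gamma$. For the relation $a^2=(bc)^3$ on three letters, Theorem \ref{t.nuclear}\eqref{t.nuclear.e} fails in the copy of $B_3$ generated by $a$ and $bc$. By Theorem \ref{t.main}, even in these examples every nonatomic quasi-invariant measure is amenable.
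\end{Remark}

\end{document}
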